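\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bT}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\tw}{\tilde\omega}
\newcommand{\bl}{\boldsymbol}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1_{\{y\le\sigma\}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the vanishing viscosity limit in an annulus]
{A short proof of the vanishing viscosity limit for stationary Navier--Stokes flow in an expanding annulus}
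\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan, Zhao and Zhao justified the Prandtl expansion for stationary flow in an annulus of unit width and large radius, with the inner wall at rest and the outer wall close to a rigid rotation. Their proof uses matched expansions with forty-six orders of correctors and energy estimates up to third derivatives. We give a short, self-contained proof whose only profiles are the leading Prandtl layer and one explicit harmonic function. A single multiplier inverts the linearization at the Taylor--Couette flow, a contraction produces the solution, and one test function bounds its angular mean. All constants, including the threshold for the viscosity, are independent of the radius.
\end{abstract}

\maketitle

\section{Introduction}

Let $r_0\ge1$ and $r_1=r_0+1$. This paper concerns the following boundary value problem in the plane annulus $r_0<r<r_1$:
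\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bl u^\e\cdot\na\bl u^\e+\na p^\e-\e^2\Delta\bl u^\e=0,\qquad \na\cdot\bl u^\e=0,\\
&\bl u^\e|_{r=r_1}=r_1\big(\omega+\dl f(\theta)\big)\bl e_\theta,\qquad \bl u^\e|_{r=r_0}=0.
\end{aligned}
\right.
\end{equation}
Here $(r,\theta)$ are polar coordinates, $\e^2$ is the viscosity, $\omega>0$ is fixed, $\dl$ is small, and $f$ is a smooth function on $\bT=\mathbb R/2\pi\mathbb Z$. We write $\bl u^\e=v^\e\bl e_r+u^\e\bl e_\theta$ and $\Omega=\bT\times[r_0,r_1]$.

As $\e\to0$, the Prandtl--Batchelor theory predicts convergence to the Taylor--Couette flow $u^e(r)\bl e_\theta$ selected by the Batchelor--Wood formula:
\begin{equation}\label{bw}
u^e=Ar+\frac Br,\qquad A=\frac{\tw r_1^2}{2r_0+1},\qquad B=-Ar_0^2,\qquad
\tw=\Big(\frac1{2\pi}\int_0^{2\pi}(\omega+\dl f)^2\,d\theta\Big)^{1/2}.
\end{equation}
The mismatch at the outer wall is repaired by a layer in the variable $\zeta=(r-r_1)/\e$. Its leading profile solves, on $\bT\times(-\infty,0]$,
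\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\big(\tw r_1+u_p^{(0)}\big)\p_\theta u_p^{(0)}+r_1\big(v_p^{(1)}-v_p^{(1)}(\theta,0)\big)\p_\zeta u_p^{(0)}-r_1\p_\zeta^2u_p^{(0)}=0,\\
&\p_\theta u_p^{(0)}+r_1\p_\zeta v_p^{(1)}=0,\\
&u_p^{(0)}|_{\zeta=0}=r_1(\omega+\dl f-\tw),\qquad \lim_{\zeta\to-\infty}\big(u_p^{(0)},v_p^{(1)}\big)=0.
\end{aligned}
\right.
\end{equation}
The limit is uniform in $\theta$. For small $\dl$ there is exactly one classical solution with $\tw r_1+u_p^{(0)}>0$; see Proposition \ref{propprandtl}. We prove the following.

\begin{theorem}\label{thmain}
Let $\omega>0$ and $f\in C^\infty(\bT)$. There are positive constants $\e_0,\dl_0,C$, depending only on $\omega$ and $f$, such that for all $r_0\ge1$, $\e\in(0,\e_0]$ and $\dl\in(0,\dl_0]$, problem \eqref{ns} has a smooth solution with
\begin{equation}\label{mainest}
\big\|u^\e-u^e(r)-u_p^{(0)}(\theta,\zeta)\big\|_{L^\infty(\Omega)}\le C\dl\e r_0,\qquad
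\|v^\e\|_{L^\infty(\Omega)}\le C\dl\e .
\end{equation}
\end{theorem}

\begin{remark}
This contains the main theorem of Pan, Zhao and Zhao \cite[Theorem 1.1]{PZZ}, where $r_0\ge100$ and both norms are bounded by $C\e r_0$. The fixed point step in \cite{PZZ}, as written, needs $\e r_0^2$ to be small. Here no relation between $\e$ and $r_0$ is imposed.
\end{remark}

\begin{remark}
Our main purpose is to simplify the proof. In \cite{PZZ}, three coupled expansions (interior, outer layer and inner layer) are carried to order $\e^{16}$ in steps of $\e^{1/3}$. The error is then controlled by four energy estimates, their tangentially differentiated versions, and pressure and $H^3$ estimates. We solve no linearized Prandtl system, no inner layer equation and no hierarchy of Euler systems, and we neither differentiate the error equation nor estimate the pressure. No result from the boundary layer literature is assumed.
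\end{remark}

The selection of constant vorticity by closed streamlines goes back to Prandtl \cite{Pr} and Batchelor \cite{Ba}, and its value for a circular wall to Batchelor and Wood \cite{Wo}. The periodic boundary layer equations were studied by Kim \cite{Kim} and, for more general walls, by Drivas--Iyer--Nguyen \cite{DIN}. Fei--Gao--Lin--Tao constructed the corresponding Navier--Stokes flows in a disk \cite{FGLT1} and in an annulus with moving walls \cite{FGLT2}. Fei--Pan--Zhao \cite{FPZ} treated a periodic strip with one wall at rest, where a weak layer of thickness $\e^{2/3}$ appears, and \cite{PZZ} extended this to \eqref{ns}. Recent results include Poiseuille flow \cite{JST}, magnetohydrodynamics in a disk \cite{GLZ}, and the channel with counter-moving walls of Jia--Tao \cite{JT}. These constructions of viscous flows all use an expansion of high order to compensate for the powers of $\e$ lost in the error estimates.

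Several of our tools have precedents. The positivity of the transport term was exploited by Guo--Nguyen \cite{GN}, and the quotient of the stream function by the background flow by Guo--Iyer \cite{GI} and Gao--Zhang \cite{GZ}. A multiplier with a small positive power of the distance to the wall occurs in \cite{PZZ}. Working frequency by frequency with the steady Orr--Sommerfeld equation follows G\'erard-Varet--Maekawa \cite{GM} and Chen--Wu--Zhang \cite{CWZ}. The harmonic corrector, the scale $\e^{2/3}$ and the separate treatment of the zero frequency come from \cite{FGLT1,FPZ,PZZ}. Our final test function is a linearized form of Batchelor's integration along streamlines. Tests adapted to approximate streamlines, and a Green function for the circulation, are also used in \cite{JT}.

The proof has three parts.

\smallskip
\noindent{\bf An approximate solution of leading order.}
We add the Prandtl layer to the Taylor--Couette flow, cancel its normal velocity at the outer wall by a harmonic function, and remove the resulting $O(\e)$ slip by an explicit term. At the inner wall we simply cut off at distance $\e^{2/3}$. This leaves velocity errors of size $\e$ in two layers, of widths $\e$ and $\e^{2/3}$.

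\smallskip
\noindent{\bf A single weighted estimate.}
With the weight $(r-r_0)^{1/4}$, both errors have $L^2$ norm $\e^{3/2}$. This suggests testing the Orr--Sommerfeld equation with the stream function times, essentially, $(r-r_0)^{-1/2}$. The transport and viscous terms then lie in a common half-plane of $\mathbb C$, so one identity controls both. Their weights are reciprocal and cancel on interpolation. Hence the non-zero frequencies of the velocity error are $O(\e)$ in $L^\infty$ up to the walls, and a contraction closes without further correctors.

\smallskip
\noindent{\bf The zero frequency.}
The contraction bounds the angular mean of the velocity error only by $\e^{1/2}$. The loss comes from one term, the transport of the error vorticity by the approximate radial velocity. Inserting the vorticity equation into that term gives the bound $O(\e)$.

\smallskip
We write $A\ls B$ or $A=O(B)$ if $|A|\le CB$ with $C$ depending only on $\omega$ and $f$. Both $\e$ and $\dl$ are small in terms of $\omega$ and $f$; in particular $\omega/2\le\tw\le2\omega$. For $g=\sum_kg_ke^{ik\theta}$ we put $\av g=g_0$ and $g_{\neq}=g-\av g$. A bar denotes complex conjugation.

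Section \ref{sec2} states the properties of the approximate solution and derives the error equations. Section \ref{sec3} treats the linear problem, and Section \ref{sec4} proves Theorem \ref{thmain}. The approximate solution is constructed in Section \ref{sec5}.

\section{Preliminary}\label{sec2}

\subsection{The stream function}

We use conformal coordinates. Set
\[
\mu=\frac1{r_1},\qquad y=r_1\log\frac r{r_0}\in[0,L],\qquad z=L-y,\qquad m=\frac{r_1^2}{r^2}=e^{2\mu z},
\]
where $L=r_1\log(r_1/r_0)\in[1,2]$. From now on $\int$ means $\int_0^L dy$, and
\[
\na=(\mu\p_\theta,\p_y),\qquad \Delta=\mu^2\p_\theta^2+\p_y^2,\qquad J(\psi,\phi)=\psi_y\phi_\theta-\psi_\theta\phi_y .
\]
For $\psi$ on $\bT\times[0,L]$, the field with components
\begin{equation}\label{velocity}
u^\e=\frac{r_1^2}{r}\psi_y,\qquad v^\e=-\frac{r_1}r\psi_\theta
\end{equation}
is divergence free and has vorticity $r_1m\Delta\psi$. Its transport operator is $mJ(\psi,\cdot)$, and the Euclidean Laplacian is $m\Delta$. A vector field on the annulus is a gradient exactly when its curl and its circulation around the concentric circles vanish. The momentum equation, with a single-valued pressure, is therefore equivalent to
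\begin{equation}\label{stream}
J(\psi,m\Delta\psi)-\e^2\Delta(m\Delta\psi)=0,\qquad
-\av{\psi_\theta\,m\Delta\psi}-\e^2\av{m\Delta\psi}_y=0 .
\end{equation}
The boundary conditions become
\begin{equation}\label{bc}
\na\psi|_{y=0}=0,\qquad \na\psi|_{y=L}=(0,\omega+\dl f).
\end{equation}
The Taylor--Couette flow has a stream function $\psi^e(y)$ for which $m\Delta\psi^e$ is constant and
\[
U:=\psi^e_y=\tw\,\frac{e^{2\mu y}-1}{e^{2\mu L}-1}.
\]
The function $U/y$ is increasing. Uniformly in $r_0$, both $m$ and $U/y$ are bounded above and below by positive constants and have bounded derivatives of every order.

We write vectors as $F=(F^\theta,F^y)$ and put $\bl e=(1,0)$. The nonlinearity is expressed through the bilinear form
\begin{equation}\label{Q}
Q(\psi,\phi)=m\big[\psi_y\na\phi_\theta-\psi_\theta\na\phi_y+(\na\psi\cdot\na\phi)_{\neq}\,\bl e\big].
\end{equation}
Indeed, $m'=-2\mu m$ and $\na\psi\cdot\na\psi_\theta-J(\psi,\psi_y)=\psi_\theta\Delta\psi$, so
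\begin{equation}\label{divQ}
\na\cdot Q(\psi,\psi)=mJ(\psi,\Delta\psi)+2\mu m\psi_\theta\Delta\psi=J(\psi,m\Delta\psi).
\end{equation}
Integration by parts in $\theta$ gives
\begin{equation}\label{meanQ}
\av{Q^y(\psi,\phi)}=-m\av{\psi_\theta\phi_y}_y,\qquad \av{Q^y(\psi,\psi)}=-\av{\psi_\theta\,m\Delta\psi}.
\end{equation}
For $\psi\in C^2$ we read \eqref{stream} in distributions, using \eqref{divQ}.

\subsection{The approximate solution and the error equations}

The approximate stream function will be $\psi^e+a$. Put $w^a=m\Delta a$. The remainders it leaves in the two equations \eqref{stream} are
\begin{equation}\label{Ss}
S=(U+a_y)w^a_\theta-a_\theta w^a_y-\e^2\Delta w^a,\qquad s=-\av{a_\theta w^a}-\e^2\av{w^a}_y ,
\end{equation}
and $s'=\av S$. Let $\sigma=\e^{2/3}$. The next lemma is proved in Section \ref{sec5}.

\begin{lemma}\label{lemapp}
There are a constant $c=c(\omega)>0$ and a function $a\in C^6(\bT\times[0,L])$, vanishing for $y\le\sigma/2$, such that $\psi^e+a$ satisfies \eqref{bc} and, with $\rho=e^{-cz/\e}+\e\ind$,
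\begin{align}
|\p_\theta^i\p_y^j(a/y)|&\ls\dl\e\big(1+\e^{-j}e^{-cz/\e}+\sigma^{-j}\ind\big),&& i+j\le6,\label{app1}\\
|\p_\theta^iS|+\e|\p_\theta^iw^a|+\e^{-1}|s|&\ls\dl\rho,&& i\le2,\label{app2}\\
\big|r_1^2r^{-1}a_y-u_p^{(0)}(\theta,\zeta)\big|&\ls\dl\e r_0.\label{app3}
\end{align}
\end{lemma}

Since $\sigma^3=\e^2$, we have
\begin{equation}\label{rho}
\int yz\rho\ls\e^2,\qquad \int(yz)^2\rho\ls\e^3 .
\end{equation}

We seek $\psi=\psi^e+a+\phi$ with $\na\phi=0$ on both walls. Define
\[
R=\Big(0,\int_0^yS(\theta,t)\,dt\Big),\qquad \mathcal N(\phi)=Q(a,\phi)+Q(\phi,a)+Q(\phi,\phi).
\]
Then $\na\cdot R=S$, and $\av{R^y}=s$ because $s(0)=0$. By \eqref{divQ} and \eqref{meanQ}, applied to $a+\phi$ and to $a$, the system \eqref{stream} becomes
\begin{equation}\label{error}
Uw_\theta-\e^2\Delta w=\na\cdot F,\qquad -\e^2\av w_y=\av{F^y},\qquad w=m\Delta\phi,
\end{equation}
with $F=-R-\mathcal N(\phi)$.

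\subsection{Norms and Hardy inequalities}

For $1\le p\le\infty$ let
\[
\|g\|_p=\sum_{k\in\mathbb Z}\|g_k\|_{L^p(0,L)} .
\]
These norms obey H\"older's inequality. Also $\sup|g|\le\|g\|_\infty$ and $\int\av{|g|}\le\|g\|_1$. Conversely,
\begin{equation}\label{pointwise}
|g|+|g_{\theta\theta}|\le b(y)\quad\Longrightarrow\quad\|g\|_p\ls\|b\|_{L^p}.
\end{equation}
Let $E$ be the Banach space of real $\phi\in C^2(\bT\times[0,L])$ with $\na\phi=0$ on both walls, $\phi|_{y=0}=0$, and finite norm
\[
\|\phi\|_E=\|y^{1/4}\na\phi_\theta\|_2+\e^{1/2}\|\na\phi_{\neq}\|_\infty+\e\|\na^2\phi\|_2+\e^{3/2}\|\na^2\phi\|_\infty .
\]
Forces are measured by
\[
\|F\|_*=\|y^{-3/4}F\|_2+\e^{-1}\|\av{F^y}\|_{H^{-1}(0,L)} .
\]

\begin{lemma}\label{lemhardy}
Every $\phi\in E$ satisfies
\begin{equation}\label{hardy}
\Big\|\frac{\phi_\theta}{y^{3/4}z}\Big\|_2+\Big\|\frac{\phi_\theta}{z^{1/2}}\Big\|_\infty+\|y^{1/4}\na\phi_{\neq}\|_2
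+\e\Big\|\frac{\na\phi}{yz}\Big\|_2+\e^{3/2}\Big\|\frac{\na\phi}y\Big\|_\infty\ls\|\phi\|_E .
\end{equation}
The function $a$ satisfies
\begin{equation}\label{abounds}
\begin{gathered}
\|y^{-1}a_\theta\|_\infty+\|z\na a\|_\infty+\|z\na a_\theta\|_\infty+\|\na a\|_1\ls\dl\e,\\
\|y^{-1}a_y\|_\infty+\|z\na a_y\|_\infty+\e^{-1/2}\|z^{1/2}\na a\|_\infty\ls\dl .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in C^1[0,L]$ vanish at both ends. Integration by parts gives
\begin{equation}\label{hardyid}
\re\int y^{-1/2}g'\bar g=\frac14\int y^{-3/2}|g|^2,\qquad\text{hence}\qquad \|y^{-3/4}g\|_{L^2}\le4\|y^{1/4}g'\|_{L^2}.
\end{equation}
The classical Hardy inequality bounds $g/y$ by $g'$ in $L^2(0,L/2)$, and $g/z$ by $g'$ in $L^2(L/2,L)$. Moreover $|g|\le y\|g'\|_{L^\infty}$, and $|g|\ls z^{1/2}\|y^{1/4}g'\|_{L^2}$ since $\int_y^Lt^{-1/2}dt\le2z$. Applying these to the Fourier coefficients of $\phi_\theta$ and $\na\phi$ gives \eqref{hardy}; its third term needs only $|k|\ge1$.

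For $i\le3$, \eqref{app1} gives
\[
|\p_\theta^ia|\ls\dl\e y,\qquad|\p_\theta^i\na a|\ls\dl(\e+e^{-cz/\e}),\qquad|\p_\theta^i\na a_y|\ls\dl(1+\e^{-1}e^{-cz/\e}).
\]
On the support of $a$ we have $\e+e^{-cz/\e}\ls y$. Now \eqref{abounds} follows from \eqref{pointwise}.
\end{proof}

\section{Stability estimates of the linear error equations}\label{sec3}

\begin{proposition}\label{proplinear}
For small $\e$ and every real $F$ with $\|F\|_*<\infty$, the system \eqref{error} has a unique solution $\phi=\mathcal GF\in E$. It satisfies $\|\mathcal GF\|_E\ls\|F\|_*$, and each $w_k$ lies in $H^1(0,L)$.
\end{proposition}

We first fix a frequency $k\ge1$ and drop the subscript from $F_k$ and $w_k$. Put $\kappa=\mu k$, so that $\na=(i\kappa,\p_y)$ and $|\na^2\varphi|^2=|\varphi''|^2+2\kappa^2|\varphi'|^2+\kappa^4|\varphi|^2$. The equation for $\varphi=\phi_k$ is
\begin{equation}\label{os}
ikUw-\e^2\Delta w=\na\cdot F,\qquad w=m\Delta\varphi,\qquad\varphi\in H_0^2(0,L).
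\end{equation}
Let $\Lambda=\|y^{-3/4}F\|_{L^2}<\infty$. Any solution has $w''\in H^{-1}$, so $w\in H^1$ and $\varphi\in C^2[0,L]$.

\subsection{The weighted energy estimate}

\begin{lemma}\label{lemenergy}
For small $\e$, every solution of \eqref{os} satisfies
\[
k\|y^{1/4}\na\varphi\|_{L^2}+\e k^{1/2}\|y^{-1/4}\na^2\varphi\|_{L^2}+\e^{1/2}\|\na\varphi\|_{L^\infty}\ls\Lambda .
\]
\end{lemma}

\begin{proof}
Let $W=y^{1/2}/U$, which is comparable to $y^{-1/2}$, and set
\[
g=W\varphi,\qquad M=\int y^{1/2}|\na\varphi|^2,\qquad N=\int W|\na^2\varphi|^2,\qquad b=\|y^{-3/4}\varphi\|_{L^2}.
\]
By \eqref{hardyid}, $b\le4M^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{agmon}
\|\na\varphi\|_{L^\infty}^2\le2\int|\na\varphi||\na\varphi'|\ls(MN)^{1/2}.
\end{equation}
We multiply \eqref{os} by $-\bar g/m$ and integrate. Since $g''=O(y^{-1/2})$ is integrable and $g,g'$ vanish at both ends, there are no boundary terms:
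\begin{equation}\label{identity}
ikT+\e^2D=\int F\cdot\overline{\na(g/m)},\qquad T=-\int y^{1/2}\Delta\varphi\,\bar\varphi,\qquad D=\int m\Delta\varphi\,\Delta(\bar g/m).
\end{equation}
As $|\na(g/m)|\ls y^{-1/2}(|\na\varphi|+|\varphi|/y)$, the integral containing $F$ is $O(\Lambda M^{1/2})$.

\smallskip
\noindent{\bf Term $T$.}
We have $T=M+\frac12\int y^{-1/2}\varphi'\bar\varphi$. Thus $\re T=M+b^2/8$ by \eqref{hardyid}, and $|\im T|\le\frac12M^{1/2}b$. Therefore
\begin{equation}\label{T}
\re\big[(4-3i)\,iT\big]=3\re T-4\im T\ge3M+\tfrac38b^2-2M^{1/2}b\ge\tfrac13M .
\end{equation}

\noindent{\bf Term $D$.}
From $m\Delta(\bar g/m)=\Delta\bar g+4\mu\bar g'+4\mu^2\bar g$ we get
\[
D=\int\big(\varphi''\bar g''+2\kappa^2\varphi'\bar g'+\kappa^4\varphi\bar g\big)+4\mu\int\Delta\varphi\,(\bar g'+\mu\bar g).
\]
Since $W$ is $y^{-1/2}$ times the smooth positive function $y/U$,
\[
g'=W\big(\varphi'-H_1+O(|\varphi|)\big),\qquad g''=W\big(\varphi''-H_2+O(\|\varphi'\|_{L^\infty})\big),
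\]
where, by Taylor's formula,
\[
H_1=\frac\varphi{2y}=\frac12\int_0^1\varphi'(ty)\,dt,\qquad
H_2=\frac{\varphi'}y-\frac{3\varphi}{4y^2}=\int_0^1\frac{1+3t}4\,\varphi''(ty)\,dt .
\]
Because $y/U$ decreases, $W(y)\le t^{1/2}W(ty)$ for $0<t\le1$. Hence the dilation $h\mapsto h(t\,\cdot)$ has norm at most $t^{-1/4}$ on $L^2(W\,dy)$. Minkowski's inequality, with $\frac12\int_0^1t^{-1/4}dt=\frac23$ and $\int_0^1\frac{1+3t}4t^{-1/4}dt=\frac{16}{21}$, gives
\[
\|H_1\|_{L^2(W)}\le\tfrac23\|\varphi'\|_{L^2(W)},\qquad\|H_2\|_{L^2(W)}\le\tfrac{16}{21}\|\varphi''\|_{L^2(W)} .
\]
The $O$-terms and the last integral in $D$ contribute at most $C\|\na\varphi\|_{L^\infty}\int W|\na^2\varphi|$. This is $O(M^{1/4}N^{3/4})$ by \eqref{agmon}, as $W$ is integrable. So $|D-N|\le\frac{16}{21}N+CM^{1/4}N^{3/4}$. Since $|4-3i|=5$,
\begin{equation}\label{D}
\re\big[(4-3i)D\big]\ge\tfrac4{21}N-CM^{1/4}N^{3/4}.
\end{equation}

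Multiply \eqref{identity} by $4-3i$, take real parts, and use \eqref{T} and \eqref{D}. The term $\e^2M^{1/4}N^{3/4}\le\e^{1/2}(M+\e^2N)$ is absorbed for small $\e$, which leaves
\[
kM+\e^2N\ls\Lambda M^{1/2}.
\]
Thus $kM^{1/2}\ls\Lambda$ and $\e^2kN\ls\Lambda^2$. The bound in $L^\infty$ follows from \eqref{agmon}.
\end{proof}

\subsection{Pointwise estimate of the second derivatives}

\begin{lemma}\label{lemsup}
For small $\e$, every solution of \eqref{os} satisfies $\e^{3/2}\|\na^2\varphi\|_{L^\infty}\ls\Lambda$.
\end{lemma}

\begin{proof}
If $w''=h_1+h_2'$ on an interval of length $d$, then on that interval
\[
\|w\|_{L^\infty}\ls d^{-1/2}\|w\|_{L^2}+d^{3/2}\|h_1\|_{L^2}+d^{1/2}\|h_2\|_{L^2}.
\]
To see this, subtract from $w$ a second primitive of $h_1$ and a primitive of $h_2$; what remains is affine. In \eqref{os},
\[
h_1=(\kappa^2+ik\e^{-2}U)w-i\kappa\e^{-2}F^\theta,\qquad h_2=-\e^{-2}F^y .
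\]
Take $d=\e/k$, so that $\kappa d\le1$ and $k\e^{-2}d^2\le1$. By Lemma \ref{lemenergy},
\[
\|w\|_{L^\infty}\ls(k/\e)^{1/2}\|w\|_{L^2}+\e^{-3/2}\|F\|_{L^2}\ls\e^{-3/2}\Lambda .
\]
The first inequality in \eqref{agmon} also gives $\kappa^2\|\na\varphi\|_{L^\infty}^2\le2\kappa\|\na^2\varphi\|_{L^2}^2\ls\e^{-2}\Lambda^2$. This suffices, since $|\na^2\varphi|\ls|w|+\kappa|\na\varphi|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplinear}]
For $k\ge1$, the operator in \eqref{os} is a compact perturbation of the isomorphism $-\e^2\Delta(m\Delta\,\cdot):H_0^2\to H^{-2}$. It is injective by Lemma \ref{lemenergy}, hence invertible. Negative frequencies are given by $\phi_{-k}=\overline{\phi_k}$.

For $k=0$, the first equation in \eqref{error} is the derivative of the second. The second is the Dirichlet problem $-\e^2(m\phi_0'')'=\av{F^y}$ for $\phi_0'\in H_0^1$. Its unique solution satisfies
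\[
\|w_0\|_{L^2}\ls\e^{-2}\|\av{F^y}\|_{H^{-1}}\le\e^{-1}\|F\|_*,\qquad\|w_0'\|_{L^2}\ls\e^{-2}\|F\|_*,
\]
and so $\|w_0\|_{L^\infty}\ls\e^{-3/2}\|F\|_*$ by interpolation. Summing these bounds and those of Lemmas \ref{lemenergy} and \ref{lemsup} over all frequencies proves the proposition.
\end{proof}

\section{Existence for the error equations and proof of the main result}\label{sec4}

\subsection{Estimates of the remainder and the nonlinear terms}

\begin{lemma}\label{lemnonlinear}
For $\phi,\psi\in E$,
\begin{gather*}
\|R\|_*\ls\dl\e^{3/2},\qquad\|Q(a,\phi)\|_*+\|Q(\phi,a)\|_*\ls\dl\|\phi\|_E,\\
\|Q(\psi,\phi)\|_*\ls\e^{-3/2}\|\psi\|_E\|\phi\|_E .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{app2}, $|R|+|R_{\theta\theta}|\ls\dl\min(y,\e)e^{-cz/\e}+\dl\e\min(y,\sigma)$. Hence
\[
\|y^{-3/4}R\|_2\ls\dl(\e^{3/2}+\e\sigma^{3/4})\ls\dl\e^{3/2}.
\]
By Hardy's inequality, \eqref{app2} and \eqref{rho}, $\e^{-1}\|s\|_{H^{-1}}\ls\dl\|yz\rho\|_{L^2}\ls\dl\e^{3/2}$. This proves the first estimate.

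By \eqref{Q} and \eqref{meanQ}, any pair $(\psi,\phi)$ satisfies $\|Q(\psi,\phi)\|_*\ls P_1+P_2+P_3+P_4$, where
\begin{align*}
P_1&=\|y^{-3/4}\psi_y\na\phi_\theta\|_2,& P_2&=\|y^{-3/4}\psi_\theta\na\phi_y\|_2,\\
P_3&=\|y^{-3/4}(\na\psi\cdot\na\phi)_{\neq}\|_2,& P_4&=\e^{-1}\|\psi_\theta\,\p_y\phi_{\neq}\|_2 .
\end{align*}
We apply H\"older's inequality. For the pair $(a,\phi)$,
\begin{align*}
P_1&\ls\|y^{-1}a_y\|_\infty\|y^{1/4}\na\phi_\theta\|_2,& P_2&\ls\|y^{-1}a_\theta\|_\infty\|\na^2\phi\|_2,\\
P_3&\ls\|z\na a\|_\infty\|(yz)^{-1}\na\phi\|_2,& P_4&\ls\e^{-1}\|y^{-1}a_\theta\|_\infty\|y^{1/4}\na\phi_{\neq}\|_2 .
\end{align*}
For the pair $(\phi,a)$, the term $P_3$ is the same, and
\begin{gather*}
P_1\ls\|(yz)^{-1}\na\phi\|_2\|z\na a_\theta\|_\infty,\qquad P_2\ls\|y^{-3/4}z^{-1}\phi_\theta\|_2\|z\na a_y\|_\infty,\\
P_4\ls\e^{-1}\|z^{-1}\phi_\theta\|_2\|z\na a\|_\infty .
\end{gather*}
Each of these products is $O(\dl\|\phi\|_E)$ by Lemma \ref{lemhardy}.

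For $\psi,\phi\in E$, the product of the two zero frequencies does not enter $P_3$. So
\begin{gather*}
P_1+P_3\ls\|y^{-1}\na\psi\|_\infty\|y^{1/4}\na\phi_\theta\|_2+\|y^{1/4}\na\psi_\theta\|_2\|y^{-1}\na\phi\|_\infty,\\
P_2+P_4\ls\|y^{-3/4}\psi_\theta\|_2\big(\|\na^2\phi\|_\infty+\e^{-1}\|\na\phi_{\neq}\|_\infty\big).
\end{gather*}
Both lines are $O(\e^{-3/2}\|\psi\|_E\|\phi\|_E)$ by \eqref{hardy}.
\end{proof}

\subsection{Existence for the error equations}

\begin{proposition}\label{propexist}
For small $\e$ and $\dl$, the system \eqref{error} with $F=-R-\mathcal N(\phi)$ has a solution $\phi\in E$ with $\|\phi\|_E\ls\dl\e^{3/2}$.
\end{proposition}

\begin{proof}
Consider the map $\phi\mapsto-\mathcal G(R+\mathcal N(\phi))$. By Proposition \ref{proplinear} and Lemma \ref{lemnonlinear}, the image of $0$ has norm at most $C_1\dl\e^{3/2}$, and the Lipschitz constant on the ball $\|\phi\|_E\le2C_1\dl\e^{3/2}$ is $O(\dl)$. For small $\dl$ this constant is at most $1/2$, so the map is a contraction of that ball into itself.
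\end{proof}

\subsection{Estimate of the zero frequency}

\begin{proposition}\label{propmean}
For small $\e$ and $\dl$, this solution satisfies $K:=\|\na\phi\|_\infty\ls\dl\e$.
\end{proposition}

\begin{proof}
The number $K$ is finite. By Proposition \ref{propexist}, \eqref{hardy} and the vanishing of $\phi_{\neq}$ on both walls,
\begin{equation}\label{known}
\|\na\phi_{\neq}\|_\infty\ls\dl\e,\qquad|\phi_{\neq}|\ls\dl\e yz,\qquad\|z^{-1/2}\phi_\theta\|_\infty\ls\dl\e^{3/2},\qquad\|w\|_\infty\ls\dl .
\end{equation}
It remains to bound $\phi_0'$. By \eqref{meanQ}, the second equation in \eqref{error} reads
\[
-\e^2(m\phi_0'')'=-s+\av{\phi_\theta w^a}+m\av{\phi_\theta\phi_y}_y+\av{a_\theta w}.
\]
Fix $y_*\in(0,L)$, and let $G$ be the Dirichlet Green function of $-\p_y(m\p_y)$ with pole $y_*$. Then $mG'$ is a step function with one jump, $|mG'|\le1$, and $|G|\ls yz$. Testing with $G$ gives
\begin{equation}\label{green}
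\e^2\phi_0'(y_*)=-\int Gs-\int G\av{\phi_{\neq}w^a_\theta}-\int(mG)'\av{\phi_\theta\,\p_y\phi_{\neq}}+I,\qquad I=\int G\av{a_\theta w}.
\end{equation}
By \eqref{app2} and \eqref{known}, the first three integrals are bounded, up to constants, by
\[
\dl\e\int yz\rho,\qquad\dl^2\int(yz)^2\rho,\qquad\|y^{-1/4}\phi_\theta\|_2\|y^{1/4}\na\phi_{\neq}\|_2 .
\]
Each is $O(\dl\e^3)$ by \eqref{rho} and \eqref{hardy}.

To treat $I$, put $\eta=Ga/U$. The quotient $\alpha=a/U$ obeys the same bounds \eqref{app1} as $a/y$. In particular, for $i\le2$ and every $\theta$,
\[
|\p_\theta^i\alpha|+yz|\p_\theta^i\alpha_y|+\int\big(|\alpha_y|+yz|\alpha_{yy}|\big)\ls\dl\e .
\]
Since $G'$ is bounded and has bounded variation, the product rule gives
\begin{equation}\label{eta}
|\eta|\ls\dl\e yz,\qquad|\na\eta|+|\na\eta_\theta|+\operatorname{Var}_y(\na\eta)\ls\dl\e,
\end{equation}
where $\operatorname{Var}_y$ is the total variation on $[0,L]$ at fixed $\theta$. Now we use the first equation in \eqref{error}:
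\begin{equation}\label{I}
I=-\int\av{\eta\,Uw_\theta}=\int\av{\eta S}+\e^2\int\av{\na\eta\cdot\na w}-\int\av{\na\eta\cdot\mathcal N(\phi)} .
\end{equation}
This computation is done frequency by frequency, where $\eta_k\in H_0^1$ and $w_k\in H^1$. The bounds that follow also show that the sums over $k$ converge.

The first integral on the right is $O(\dl^2\e^3)$ by \eqref{app2}, \eqref{rho} and \eqref{eta}. In the other two we move one more derivative onto $\eta$. In the $y$ direction we use
\[
\Big|\int gh'\Big|\le\big(2\|g\|_{L^\infty}+\operatorname{Var}_yg\big)\|h\|_{L^\infty},
\]
which includes the boundary terms. By \eqref{eta}, the second term in \eqref{I} is then $O(\dl\e^3\|w\|_\infty)=O(\dl^2\e^3)$. For the third, rewrite \eqref{Q} as
\[
Q(\psi_1,\psi_2)=m\big[\p_\theta(\p_y\psi_1\na\psi_2)_{\neq}-\p_y(\p_\theta\psi_1\na\psi_2)+(\na\psi_1\cdot\na\psi_2)_{\neq}\,\bl e\big].
\]
Together with \eqref{eta}, this yields
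\[
\Big|\int\av{\na\eta\cdot Q(\psi_1,\psi_2)}\Big|\ls\dl\e\Big(\|(\na\psi_1\otimes\na\psi_2)_{\neq}\|_1+\|\p_\theta\psi_1\na\psi_2\|_\infty\Big).
\]
By \eqref{abounds} and \eqref{known}, for the three pairs $(a,\phi)$, $(\phi,a)$, $(\phi,\phi)$ the bracket is bounded by a constant times
\[
K\big(\|\na a\|_1+\|a_\theta\|_\infty+\|\na\phi_{\neq}\|_\infty+\|\phi_\theta\|_\infty\big)+\|z^{-1/2}\phi_\theta\|_\infty\|z^{1/2}\na a\|_\infty\ls\dl\e K+\dl^2\e^2 .
\]
Hence $|I|\ls\dl^2\e^3+\dl^2\e^2K$. Taking the supremum over $y_*$ in \eqref{green} and adding the first bound in \eqref{known}, we obtain $K\ls\dl\e+\dl^2K$. The last term is absorbed for small $\dl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
The function $\psi=\psi^e+a+\phi\in C^2$ solves \eqref{stream} and \eqref{bc}. So \eqref{velocity} is a weak solution of \eqref{ns} that is $C^1$ up to the boundary. It is smooth by repeated use of Stokes regularity: in a smooth bounded domain with smooth boundary data, an $H^1$ solution with force in $H^n$ lies in $H^{n+2}$, with pressure in $H^{n+1}$ \cite[Chapter IV]{Galdi}. Finally,
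\[
u^\e-u^e=\frac{r_1^2}r(a_y+\phi_y),\qquad v^\e=-\frac{r_1}r(a_\theta+\phi_\theta).
\]
The first estimate in \eqref{mainest} follows from \eqref{app3} and Proposition \ref{propmean}, and the second from \eqref{abounds} and \eqref{known}.
\end{proof}

\section{Construction of the approximate solution}\label{sec5}

\subsection{The boundary layer system and its solvability}

Write $u_p^{(0)}=r_1\Phi_Y$ and $v_p^{(1)}=-\Phi_\theta$, where $\Phi=\Phi(\theta,Y)$ is evaluated at $Y=\zeta$. Then \eqref{prandtl} reduces to a problem that does not contain $r_0$: find $\Phi$, decaying as $Y\to-\infty$, with
\begin{equation}\label{Phi}
\begin{gathered}
\mathcal P:=(\tw+\Phi_Y)\Phi_{Y\theta}-\big(\Phi_\theta-\Phi_\theta(\theta,0)\big)\Phi_{YY}-\Phi_{YYY}=0,\\
\Phi_Y(\theta,0)=\omega+\dl f-\tw .
\end{gathered}
\end{equation}
Its solution by the von Mises transformation is known; see \cite{Kim,FGLT1,DIN}. We include the argument.

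\begin{proposition}\label{propprandtl}
There is $c=c(\omega)\in(0,1/2]$ such that, for small $\dl$, problem \eqref{Phi} has a solution with
\begin{equation}\label{decay}
|\p_\theta^i\p_Y^j\Phi|\ls\dl e^{2cY},\qquad i+j\le10,\quad Y\le0 .
\end{equation}
It gives the only classical solution of \eqref{prandtl} with $\tw r_1+u_p^{(0)}>0$.
\end{proposition}

\begin{proof}
We first find $V(\theta,\xi)>0$, for $\xi\le0$, such that
\begin{equation}\label{mises}
2V_\theta=(V^2)_{\xi\xi},\qquad V(\theta,0)=\omega+\dl f,\qquad V(\theta,-\infty)=\tw .
\end{equation}
Put $q=V^2-\tw^2$. Then $2V=2\tw+q/\tw-n(q)$, where $n$ is a power series starting with a quadratic term, and the equation becomes $q_\theta/\tw-q_{\xi\xi}=\p_\theta n(q)$. The boundary value $g=(\omega+\dl f)^2-\tw^2$ is $O(\dl)$ and has mean zero by \eqref{bw}. So we take $q_0=0$. For $k\ne0$ we solve
\[
q_k(\xi)=g_ke^{\lambda_k\xi}+\frac{ik}{2\lambda_k}\int_{-\infty}^0\big(e^{-\lambda_k|\xi-t|}-e^{\lambda_k(\xi+t)}\big)\,n(q)_k(t)\,dt,
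\]
where $\lambda_k^2=ik/\tw$ and $\re\lambda_k=(|k|/2\tw)^{1/2}$.

Let $\gamma=1/(4\sqrt\omega)$, so that $\gamma\le\frac12\re\lambda_k$. In the norm $\sup_\xi e^{-\gamma\xi}|\cdot|$, the integral operator has norm $O(|k|/|\lambda_k|^2)=O(1)$. The norm $\sum_k(1+|k|)^{10}\sup_\xi e^{-\gamma\xi}|q_k|$ is submultiplicative, so the contraction principle gives a real solution of size $O(\dl)$ in it. The equation $q_{\xi\xi}=2V_\theta$ and interpolation show, by induction, that each $\xi$-derivative costs at most one power of $1+|k|$. Thus $V-\tw$ and its derivatives up to order $10$ are $O(\dl e^{\gamma\xi})$.

Define $\xi(\theta,Y)$ by inverting $Y=\int_0^\xi dt/V(\theta,t)$. Then $\xi_Y=V(\theta,\xi)$ and $\xi\le\omega Y/2$, and the derivatives of $\xi$ of orders $1$ to $10$ are bounded. By the chain rule,
\begin{equation}\label{chain}
\xi_Y\xi_{Y\theta}-\xi_\theta\xi_{YY}-\xi_{YYY}=V\big(V_\theta-\tfrac12(V^2)_{\xi\xi}\big)=0 .
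\end{equation}
The function $\Phi=\int_{-\infty}^Y(\xi_Y-\tw)$ satisfies \eqref{decay}. Since $\xi=\tw Y+\Phi-\Phi(\theta,0)$, it solves \eqref{Phi}.

Conversely, a classical solution of \eqref{prandtl} with $\tw r_1+u_p^{(0)}>0$ defines $\xi=\int_0^Y(\tw+u_p^{(0)}/r_1)$. By \eqref{chain} it gives a positive solution $V$ of \eqref{mises}, from which it can be recovered. For two such solutions, Kato's inequality $|h|''\ge(\operatorname{sgn}h)h''$ gives $|V_1^2-V_2^2|_{\xi\xi}\ge2|V_1-V_2|_\theta$ in distributions. Hence $\av{|V_1^2-V_2^2|}$ is convex in $\xi$. It vanishes at $0$ and at $-\infty$, so $V_1=V_2$.
\end{proof}

\subsection{The approximate solution}

Let $Y=-z/\e$. The normal velocity of the layer at the wall is cancelled by
\[
h(\theta,y)=-\sum_{k\ne0}\Phi_k(0)\,\frac{\sinh\mu ky}{\sinh\mu kL}\,e^{ik\theta}.
\]
This function satisfies $\Delta h=0$, $\av h=0$, $h(\theta,0)=0$ and $h_\theta(\theta,L)=-\Phi_\theta(\theta,0)$. The $j$th derivative of the quotient of hyperbolic sines is $O(|k|^j)$, uniformly in $\mu$. So $h$ is $O(\dl)$ in $C^8$, and $h/y$ is $O(\dl)$ in $C^7$.

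Fix a smooth function $\chi$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$, and define
\begin{equation}\label{defa}
a=\e\chi(y/\sigma)\big[h(\theta,y)+\Phi^\e(\theta,Y)\big],\qquad\Phi^\e=\Phi-\e h_y(\theta,L)\,Ye^Y .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemapp}]
At $y=L$ we have $a_\theta=0$ and $a_y=\Phi_Y(\theta,0)$, while $U(L)=\tw$. Also $a=0$ for $y\le\sigma/2$. So \eqref{bc} holds.

Since $\e|Y|\le L$, we have $|\p_\theta^i\p_y^j\Phi^\e|\ls\dl\e^{-j}e^{2cY}$ for $i+j\le6$. For $y\le L/2$ this is $O(\dl\e^n)$ for every $n$, which absorbs the negative powers of $y$ on the support of $a$. The product rule now gives \eqref{app1}. We prove \eqref{app2} separately in two regions. All the estimates below remain valid after two more $\theta$-derivatives.

\smallskip
\noindent{\bf The region $y\le\sigma$.}
Here $U\ls\sigma$, and \eqref{app1} gives $|\p_\theta^i\p_y^ja|\ls\dl\e\sigma^{1-j}$. Thus $|w^a|\ls\dl\e/\sigma\le\dl$, and the three terms of $S$ in \eqref{Ss} give
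\[
|S|\ls\sigma\cdot\dl\e\sigma^{-1}+\dl\e\sigma\cdot\dl\e\sigma^{-2}+\e^2\cdot\dl\e\sigma^{-3}\ls\dl\e .
\]
Moreover $|a_\theta w^a|\ls\dl^2\e^2$, and $\av a=\e\chi\av\Phi$ is exponentially small with its derivatives. Hence $|s|\ls\dl\e^2$.

\smallskip
\noindent{\bf The region $y\ge\sigma$.}
Here $\chi=1$. Since $h$ is harmonic, $\e w^a=m(\Phi^\e_{YY}+\e^2\mu^2\Phi^\e_{\theta\theta})$. Expanding $U$, $m$ and $h$ at $y=L$, and writing $\beta=\e(1+|Y|)$, we find
\begin{gather*}
U+a_y=\tw+\Phi_Y+O(\beta),\qquad\e^{-1}a_\theta=\Phi_\theta-\Phi_\theta(\theta,0)+O(\beta),\\
\p_\theta^i\p_Y^j\big(\e w^a-\Phi_{YY}\big)=O(\dl\beta e^{2cY}),\qquad i+j\le2 .
\end{gather*}
In particular $\e|w^a|\ls\dl e^{cY}$. Insert these expansions into \eqref{Ss} and use $(1+|Y|)^2e^{2cY}\ls e^{cY}$:
\begin{align*}
\e S&=(\tw+\Phi_Y)\Phi_{YY\theta}-\big(\Phi_\theta-\Phi_\theta(\theta,0)\big)\Phi_{YYY}-\Phi_{YYYY}+O(\dl\e e^{cY}),\\
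s&=-\big\langle\big(\Phi_\theta-\Phi_\theta(\theta,0)\big)\Phi_{YY}+\Phi_{YYY}\big\rangle+O(\dl\e e^{cY}).
\end{align*}
The leading terms are $\p_Y\mathcal P$ and $\av{\mathcal P}$, which vanish by \eqref{Phi}. This proves \eqref{app2}.

\smallskip
Finally, $a_y=\Phi_Y(\theta,Y)+O(\dl\e)$ in both regions. From $z=r_1\log(r_1/r)$ we get $r_1-r\le z\le r_1(r_1-r)/r$. As $r\ge1$,
\[
0\le\zeta-Y\le\e\zeta^2,\qquad0\le r_1/r-1\le\e|\zeta| .
\]
By \eqref{decay} and the mean value theorem, $(r_1/r)a_y=\Phi_Y(\theta,\zeta)+O(\dl\e)$. Multiplying by $r_1\le2r_0$ gives \eqref{app3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, \emph{J. Fluid Mech.} 1 (1956), 177--190.

\bibitem{CWZ} Q. Chen, D. Wu and Z. Zhang, On the stability of shear flows of Prandtl type for the steady Navier--Stokes equations, \emph{Sci. China Math.} 66 (2023); arXiv:2106.04173.

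\bibitem{DIN} T. D. Drivas, S. Iyer and T. T. Nguyen, The Feynman--Lagerstrom criterion for boundary layers, arXiv:2308.15447.

\bibitem{FGLT1} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl--Batchelor flows on a disk, \emph{Comm. Math. Phys.} 397 (2023), 1103--1161.

\bibitem{FGLT2} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl--Batchelor flows on an annulus, \emph{Adv. Math.} 458 (2024).

\bibitem{FPZ} M. Fei, X. Pan and J. Zhao, Vanishing viscosity limit of the Navier--Stokes equations in a horizontally periodic strip, arXiv:2312.14376.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GLZ} C. Gao, Z. Lin and J. Zhao, Prandtl--Batchelor and flux-expulsion selection for steady MHD flows in a disk, arXiv:2608.05994.

\bibitem{GZ} C. Gao and L. Zhang, On the steady Prandtl boundary layer expansions, \emph{Sci. China Math.} 66 (2023).

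\bibitem{GM} D. G\'erard-Varet and Y. Maekawa, Sobolev stability of Prandtl expansions for the steady Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 1319--1382.

\bibitem{GI} Y. Guo and S. Iyer, Validity of steady Prandtl layer expansions, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{GN} Y. Guo and T. Nguyen, Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate, \emph{Ann. PDE} 3 (2017).

\bibitem{JST} Z. Jia, J. Song and T. Tao, Steady symmetric Navier--Stokes flow near Poiseuille flow: existence and vanishing viscosity limit, arXiv:2609.18280.

\bibitem{JT} Z. Jia and T. Tao, Prandtl--Batchelor flow in a periodic channel with counter-moving walls, arXiv:2611.34443.

\bibitem{Kim} S.-C. Kim, On Prandtl--Batchelor theory of a cylindrical eddy: asymptotic study, \emph{SIAM J. Appl. Math.} 58 (1998), 1394--1413.

\bibitem{PZZ} X. Pan, C. Zhao and J. Zhao, Vanishing viscosity limit of the stationary Navier--Stokes equations in an expanding annulus, arXiv:2610.17754.

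\bibitem{Pr} L. Prandtl, \"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung, \emph{Verhandlungen des III. Internationalen Mathematiker-Kongresses} (Heidelberg, 1904), 484--491.

\bibitem{Wo} W. W. Wood, Boundary layers whose streamlines are closed, \emph{J. Fluid Mech.} 2 (1957), 77--87.

\end{thebibliography}

\end{document}
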